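\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Skew Hadamard difference families without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Momihara and Xiang (2018): if $u\ge 2$ and $q\equiv 2^u+1\pmod{2^{u+1}}$ is a prime power, then for every $e\ge 1$ the additive group of $\F_{q^e}$ contains a skew Hadamard difference family with $2^{u-1}$ blocks. The original proof evaluates Gauss sums by means of the two Davenport--Hasse formulas. We use only the orthogonality of additive characters and the fact that field automorphisms map certain cyclotomic classes to their negatives. No Gauss sum, Gauss period or cyclotomic number is evaluated, and all exponents $e$ are treated at once.
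\end{abstract}

\maketitle

\section{Introduction}

An $n\times n$ matrix $H$ with entries $\pm1$ is a \emph{skew Hadamard matrix} if $HH^{\top}=nI_n$ and $H+H^{\top}=2I_n$. Such matrices are conjectured to exist whenever $4$ divides $n$; we refer to \cite{survey} for the present state of the problem. Several of the known infinite families come from difference families. Let $(G,+)$ be an abelian group of order $v$. A collection of $k$-subsets of $G$, called \emph{blocks}, is a $(v,k,\lambda)$ \emph{difference family} if each nonzero element of $G$ has exactly $\lambda$ representations in total as a difference of two elements of the same block. A subset $D$ is \emph{skew} if $G$ is the disjoint union of $D$, $-D$ and $\{0\}$. A \emph{skew Hadamard difference family} is a difference family consisting of skew blocks. If it has $m$ blocks, then $k=(v-1)/2$, and counting differences gives $\lambda=m(k-1)/2$.

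The link with Hadamard matrices is provided by two classical arrays.

\begin{proposition}\label{prop:arrays}
{\em (\cite[Theorem~4.4]{WSW} for $m=2$; \cite{WW} for $m=4$)}
Let $m\in\{2,4\}$. If an abelian group of order $v=2k+1$ contains a $(v,k,m(k-1)/2)$ difference family with $m$ blocks, at least one of which is skew, then there is a skew Hadamard matrix of order $m(v+1)$.
\end{proposition}

Szekeres \cite{Sz69} constructed skew Hadamard difference families with two blocks in $(\F_q,+)$ for $q\equiv5\pmod 8$. Szekeres \cite{Sz71} and Whiteman \cite{Wh} did so for $q=p^e$, where $p\equiv 5\pmod 8$ is prime and $e\equiv 2\pmod 4$. Wallis and Whiteman \cite{WW} found families with four blocks for $q\equiv 9\pmod{16}$. These results rest on cyclotomic numbers of orders four and eight. Momihara and Xiang extended all of them as follows.

\begin{theorem}\label{thm:main}
{\em (\cite[Theorem~1.5]{MX})}
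Suppose that $u\ge2$ and that $q\equiv 2^u+1\pmod{2^{u+1}}$ is a prime power. For every integer $e\ge 1$, the group $(\F_{q^e},+)$ contains a skew Hadamard difference family with $2^{u-1}$ blocks.
\end{theorem}

The proof in \cite{MX} expresses a Gauss sum of $2$-power order through Gauss sums of a subfield. This takes the Davenport--Hasse product formula, the Davenport--Hasse lifting formula, and a Galois argument to control a root of unity. The character values of the blocks are then computed in terms of those of a second family in the subfield, and that family is treated by a separate count. We know of no other proof of the theorem. The recent survey \cite{survey} relies on \cite{MX} for the case $u=2$, $4\mid e$, and Karoui \cite{Ka} verified the case $q^e=5^4$ by computer.

In this paper, we prove Theorem~\ref{thm:main} without computing any character value. The blocks are those of \cite{MX}: each is the union of one half of the cyclotomic classes, taken consecutively. Multiplying such a block by a primitive element replaces a single class by its negative. Usually these two classes are conjugate under a field automorphism, so the character value of the block does not change. The remaining shifts are accounted for by the cyclic symmetry of the family. Sections~2 and~3 contain the complete argument, which assumes only basic facts about finite fields.

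Together with Proposition~\ref{prop:arrays}, the cases $u=2$ and $u=3$ give the matrices obtained in \cite{MX}.

\begin{corollary}
Let $q$ be a prime power and $e\ge1$. There is a skew Hadamard matrix of order $2(q^e+1)$ if $q\equiv 5\pmod 8$, and one of order $4(q^e+1)$ if $q\equiv 9\pmod{16}$.
\end{corollary}

\section{A symmetry of Gauss periods}

Throughout, $q$, $u$ and $e$ are as in Theorem~\ref{thm:main}, and $F=\F_{q^e}$ has characteristic $p$. We write $2^r\,\|\,n$ when $n$ is an odd multiple of $2^r$, so that the hypothesis on $q$ reads $2^u\,\|\,q-1$. Define $t$ by $2^t\,\|\,q^e-1$. Then $t\ge u$, and we put
\[
N=2^t,\qquad f=2^{t-u},\qquad m=2^{u-1},\qquad\text{so that } mf=N/2.
\]
Fix a primitive element $\omega$ of $F$. The \emph{cyclotomic classes} of order $N$ are the cosets
\[
C_h=\omega^h\langle\omega^N\rangle,\qquad h\in\Z,
\]
where only the residue of $h$ modulo $N$ matters. Since $-1=\omega^{(q^e-1)/2}$ and $(q^e-1)/2$ is an odd multiple of $N/2$, we have
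\begin{equation}\label{eq:minus}
-C_h=C_{h+N/2}.
\end{equation}

Let $\psi(x)=\exp(2\pi i\,\Tr(x)/p)$, where $\Tr$ is the trace from $F$ to $\F_p$. For $X\subseteq F$, write $\psi(X)=\sum_{x\in X}\psi(x)$. The numbers $\psi(C_h)$ are the \emph{Gauss periods} of order $N$. The trace is invariant under automorphisms of $F$, and hence so is $\psi$. This has the following consequence.

\begin{lemma}\label{lem:period}
If $f\nmid h$, then $\psi(C_h)=\psi(-C_h)$.
\end{lemma}

\begin{proof}
Let $2^r\,\|\,h$. Since $f\nmid h$, the integer $j=t-u-r-1$ is nonnegative. Put $s=q^{2^j}$. In the factorization
\[
s-1=(q-1)\prod_{i=0}^{j-1}\bigl(q^{2^i}+1\bigr),
\]
every factor $q^{2^i}+1$ is $2$ modulo $4$, because $q\equiv1\pmod 4$. Thus $2^{u+j}\,\|\,s-1$, and so $2^{t-1}\,\|\,h(s-1)$. In other words, $hs\equiv h+N/2\pmod N$. The automorphism $x\mapsto x^s$ of $F$ therefore maps $C_h$ onto $C_{hs}=-C_h$, and it leaves $\psi$ invariant.
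\end{proof}

\section{The difference families}

For $h\in\Z$, let
\[
D_h=C_h\cup C_{h+1}\cup\dots\cup C_{h+N/2-1}.
\]
Clearly $\omega^aD_h=D_{a+h}$ for all $a\in\Z$. By \eqref{eq:minus}, the set $-D_h=D_{h+N/2}$ is the complement of $D_h$ in $F^\ast$. Hence every $D_h$ is skew and has $(q^e-1)/2$ elements.

\subsection{Comparing character values}

\begin{proposition}\label{prop:values}
For every $h\in\Z$, the following hold:
\begin{itemize}
\item[(i)] $|\psi(D_{h+N/2})|=|\psi(D_h)|$;
\item[(ii)] $\psi(D_{h+1})=\psi(D_h)$ if $f\nmid h$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), note that $\psi(D_{h+N/2})=\psi(-D_h)=\overline{\psi(D_h)}$. For (ii), the set $D_{h+1}$ arises from $D_h$ by replacing $C_h$ with $C_{h+N/2}=-C_h$, so Lemma~\ref{lem:period} applies.
\end{proof}

\subsection{Proof of the main theorem}

We use the standard character criterion for difference families (see \cite{BJL}), and include its proof.

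\begin{lemma}\label{lem:criterion}
Let $E_0,\ldots,E_{m-1}$ be $k$-subsets of $F$. If $\sum_{\ell}|\psi(aE_\ell)|^2$ takes the same value $c$ for all $a\in F^\ast$, then these sets form a difference family in $(F,+)$.
\end{lemma}

\begin{proof}
For $x\in F^\ast$, let $\lambda(x)$ be the number of triples $(\ell,y,z)$ with $y,z\in E_\ell$ and $y-z=x$. The sum $\sum_{a\in F}\psi(aw)$ equals $q^e$ for $w=0$ and vanishes otherwise. Hence
\[
q^e\lambda(x)=\sum_{a\in F}\psi(-ax)\sum_{\ell=0}^{m-1}\Bigl|\sum_{y\in E_\ell}\psi(ay)\Bigr|^2
=mk^2+c\sum_{a\in F^\ast}\psi(-ax)=mk^2-c,
\]
which does not depend on $x$.
\end{proof}

Since $m=2^{u-1}$, the next result contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:family}
The $m$ sets $D_0,D_f,\ldots,D_{(m-1)f}$ form a skew Hadamard difference family in $(F,+)$.
\end{theorem}

\begin{proof}
The sets are skew, so by Lemma~\ref{lem:criterion} it suffices to show that
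\[
S(h):=\sum_{\ell=0}^{m-1}|\psi(\omega^hD_{\ell f})|^2=\sum_{\ell=0}^{m-1}|\psi(D_{h+\ell f})|^2
\]
is independent of $h\in\Z$. As $mf=N/2$, Proposition~\ref{prop:values}(i) gives
\[
S(h+f)-S(h)=|\psi(D_{h+N/2})|^2-|\psi(D_h)|^2=0,
\]
so $S$ has period $f$. If $1\le h\le f-1$, then no index $h+\ell f$ is divisible by $f$. Applying Proposition~\ref{prop:values}(ii) to each term, we get $S(h+1)=S(h)$. Thus $S(1)=S(2)=\dots=S(f)$, and $S$ is constant.
\end{proof}

\begin{remark}
The ingredients above have the following antecedents. The invariance of Gauss periods under field automorphisms is classical. Lemma~\ref{lem:period} is the counterpart, for periods, of the equalities between conjugate Gauss sums that serve as one step in the proofs of \cite[Theorem~2.4 and Proposition~3.1]{MX}. The periodicity of $S$ reflects the familiar method of forming a difference family from the multiples of one block; see \cite{Wi} and \cite[Lemma~3.5]{MX}. Proposition~\ref{prop:values}(ii) can also be read off from the explicit formula in \cite[Proposition~3.1]{MX}. The new point is that it follows from the symmetry alone, and that together with periodicity it already proves the theorem. Our argument does not recover the explicit formulas of \cite{MX}, which the existence theorem does not require.
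\end{remark}

\begin{thebibliography}{99}

\bibitem{BJL}
T. Beth, D. Jungnickel, H. Lenz, \emph{Design Theory}, Vol.~I, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{survey}
D. \v{Z}. \DJ okovi\'c, I. S. Kotsireas, K. Kumar, P. \'O Cath\'ain, J. Seberry, Skew and symmetric Hadamard matrices, arXiv:2612.12658 (2026).

\bibitem{Ka}
A. Karoui, An explicit skew-Hadamard matrix of order $1252$ via cyclotomic unions, arXiv:2602.16089 (2026).

\bibitem{MX}
K. Momihara, Q. Xiang, Skew Hadamard difference families and skew Hadamard matrices, arXiv:1801.08776 (2018).

\bibitem{Sz69}
G. Szekeres, Tournaments and Hadamard matrices, \emph{Enseignement Math.} \textbf{15} (1969), 269--278.

\bibitem{Sz71}
G. Szekeres, Cyclotomy and complementary difference sets, \emph{Acta Arith.} \textbf{18} (1971), 349--353.

\bibitem{WW}
J. Wallis, A. L. Whiteman, Some classes of Hadamard matrices with constant diagonal, \emph{Bull. Austral. Math. Soc.} \textbf{7} (1972), 233--249.

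\bibitem{WSW}
W. D. Wallis, A. P. Street, J. S. Wallis, \emph{Combinatorics: Room Squares, Sum-Free Sets, Hadamard Matrices}, Lecture Notes in Math. 292, Springer, Berlin, 1972.

\bibitem{Wh}
A. L. Whiteman, An infinite family of skew Hadamard matrices, \emph{Pacific J. Math.} \textbf{38} (1971), 817--822.

\bibitem{Wi}
R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory} \textbf{4} (1972), 17--47.

\end{thebibliography}

\end{document}
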